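# Limits of Prediction for Learning in Zero-Sum Games: Follow-the-Regularized-Leader meets Turing

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-player zero-sum games are the standard tractable setting for learning. We show that the day-to-day behavior of Follow-the-Regularized-Leader (FTRL) with the entropy regularizer in these games is as hard to predict as an arbitrary computation. We give explicit zero-sum games whose learning dynamics reproduce, exactly up to a change of time, every polynomial differential equation of a given dimension and degree. In one fixed game, it is undecidable whether four given actions ever receive total probability above a threshold. It is also undecidable whether the covariance of an infinitesimal initial uncertainty grows polynomially or exponentially. In the same game, approximating the expected strategy at a given time under random initialization is PSPACE-hard, even though the covariance stays exponentially small. This last result holds in continuous time and for both simultaneous and alternating multiplicative weights.

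## 1 Introduction

Much of the theory of learning in games is organized around the zero-sum case. There, equilibria solve a linear program and the time averages of no-regret learners converge to them. When a fully mixed equilibrium exists, continuous-time FTRL is Poincaré recurrent (Mertikopoulos et al., 2018) and Hamiltonian, with a convex energy (Bailey & Piliouras, 2019).

Day-to-day play is less well understood. It can be sensitive to initial conditions (Sato et al., 2002; Cheung & Piliouras, 2019), which matters to an observer who knows those conditions only approximately. Cheung et al. (2022) measured this observer's uncertainty by differential entropy. Feng et al. (2024) proposed the covariance matrix instead, and determined its growth for the unconstrained Euclidean regularizer, where the dynamics are linear and the rates come from the spectrum of $AA^\top$. For other regularizers they obtained a Heisenberg-type lower bound, but no growth rates. The main such case is the entropy regularizer, which gives replicator dynamics and Multiplicative Weights Update (MWU). This leads to our question:

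*Does the zero-sum structure allow an observer to predict entropic FTRL, or at least to predict how fast its errors will grow?*

The closest work is by Andrade et al. (2021; 2023). They proved that replicator dynamics in general matrix games can approximate arbitrary flows and, using a vector field of Cardona et al. (2022), that they are Turing complete. They also simulated bounded Turing machines by MWU. More recently, Hirota (2026) showed that basin probabilities of replicator dynamics can be noncomputable. The embeddings of Andrade et al. use unrestricted payoff matrices and produce attractors. A zero-sum game with a fully mixed equilibrium has no interior attractor and no unstable interior rest point, so it is a natural candidate for a tractable class. We show that it is not one.

**Our contributions.**

- Every polynomial differential equation is realized exactly, up to a change of time, by entropic FTRL in an explicit zero-sum game with a fully mixed equilibrium. The game depends only on the dimension and degree of the equation; see Theorem 4.1.
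- Entropic FTRL in one fixed zero-sum game is Turing complete, from rational initial strategies; see Theorem 4.2.
- In that game, no algorithm distinguishes polynomial from exponential covariance growth. Hence the classification of Feng et al. has no computable analogue for the entropy regularizer; see Theorem 5.1.
- Small covariance does not make prediction feasible. Approximating the expected strategy is PSPACE-hard on instances whose covariance stays exponentially small. This survives noise in both players' initial conditions, perturbation of the payoffs, and Euler or symplectic discretization; see Theorem 5.2.

**Technical innovations.** Any flow embeds in a Hamiltonian system by the cotangent lift (see Tao, 2017). That lift is linear in the momenta, whereas our Hamiltonian must be the logarithm of a *positive* sum of exponentials. We therefore carry out the lift on a rotating torus, made of identical Matching Pennies oscillators, where it can be a small perturbation. The data are stored in the phase differences of the oscillators. These are rational functions of the strategies, by the addition law of an elliptic curve (Edwards, 2007), and this makes the embedding exact.

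Tolerating noise takes more, because in a Hamiltonian system any error-correcting contraction forces an expansion. We build a polynomial differential equation that computes with only polynomial distortion in both directions of time. It combines the Euler-tour method of Lange et al. (2000) with the clocked registers of Branicky (1995) and Graça et al. (2008). A Floquet and averaging argument then controls the perturbations in which the two players differ.

## 2 Preliminaries

**Learning in games.** Both players have a finite action set $\Lambda$. Under mixed strategies $x_1,x_2$, player 1 receives $x_1^\top Ax_2$ and player 2 receives its negative. For $S\subset\Lambda$, we write $x_{1,S}$ for the probability that player 1 gives to $S$.

**Follow-the-Regularized-Leader.** With the entropy regularizer, player $i$ holds a cumulative payoff vector $y_i$ and plays $x_{i,a}=e^{y_{i,a}}/\sum_b e^{y_{i,b}}$. In continuous time,

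$$\dot y_1=Ax_2,\qquad \dot y_2=-A^\top x_1. \tag{FTRL}$$

Its Euler and symplectic discretizations with step size $\eta$ are

$$y_2^{j+1}=y_2^j-\eta A^\top x_1^j,\qquad y_1^{j+1}=y_1^j+\eta Ax_2^{j}, \tag{MWU}$$

$$y_2^{j+1}=y_2^j-\eta A^\top x_1^j,\qquad y_1^{j+1}=y_1^j+\eta Ax_2^{j+1}. \tag{AltMWU}$$

For these, "time $t$" means iteration $\lfloor t/\eta\rfloor$. Play *starts from* a fully mixed strategy $x$ if $y_1(0)=y_2(0)=\log x$.

**Counter machines.** A counter machine has a finite control and finitely many counters in $\mathbb N$. The input $N$ is placed in the first counter. Given its control state and the set of counters that are zero, the machine either halts, accepting or rejecting, or changes its state and changes each counter by at most one. We use two classical facts.

- **(M1)** Some counter machine accepts an undecidable set (Minsky, 1967).
- **(M2)** Truth of quantified Boolean formulas $\psi$ is PSPACE-complete (Stockmeyer & Meyer, 1973). Some counter machine decides it in $2^{\mathrm{poly}(|\psi|)}$ steps, from a polynomial-time encoding of $\psi$ as an integer. This follows by storing the tape in counters (Fischer et al., 1968).

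### 2.1 Measure of Observer Uncertainty

Following Feng et al. (2024), we measure uncertainty by covariance. Let $y=(y_1,y_2)$, and let $\Phi(t,s)$ be the derivative of $y(s)\mapsto y(t)$ along a given solution of (FTRL). Add Gaussian noise of covariance $\sigma^2I$ to $y(0)$. The vector field is smooth and globally Lipschitz, so dominated convergence gives the *infinitesimal covariance*

$$\Sigma(t):=\lim_{\sigma\to0}\sigma^{-2}\operatorname{Cov}(y(t))=\Phi(t,0)\Phi(t,0)^\top .$$

## 3 Setup

**Lattice games.** Let $J$ be block diagonal with blocks $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The game $\Gamma(k,D)$ is defined by

$$\Lambda=\{-D,\dots,D\}^{2k},\qquad A_{ab}=a^\top Jb .$$

If $M$ is the matrix with rows $a^\top$, then $A=MJM^\top=-A^\top$. The rows of $M$ sum to zero, so the uniform strategy is a Nash equilibrium.

**Canonical coordinates.** A *Laurent polynomial* is a finite sum $\sum_a c_ae^{a\cdot w}$ with $a\in\mathbb Z^{2k}$ and $w\in\mathbb R^{2k}$. Its *degree* is the largest absolute value of an entry of an exponent $a$. The following is the usual Hamiltonian formulation, specialized to lattice games.

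**Proposition 3.1.** *Let $P(w)=\sum_{a\in\Lambda}c_ae^{a\cdot w}$ with every $c_a>0$, and suppose $\dot w=J\nabla\log P(w)$. Then $y_1=y_2=(\log c_a)_a+Mw$ solves (FTRL) in $\Gamma(k,D)$, and both players play $x_a=c_ae^{a\cdot w}/P(w)$.*

Indeed, $M^\top x=\nabla\log P$, so $M\dot w=Ax=-A^\top x$. The coefficients $c_a$ belong to the initial condition and not to the game. This is what lets one game run every program.

## 4 Universality of Entropic FTRL

**Theorem 4.1.** *Let $d,m\ge1$, and consider $\Gamma(d+1,\,d(6m+34))$. There is a rational map $\Pi$ from mixed strategies to $\mathbb R^d$ with the following property. For every polynomial vector field $F$ on $\mathbb R^d$ of degree at most $m$, there is a fully mixed strategy $x^F$ such that (FTRL) started from $x^F$ satisfies*

$$\Pi(x_1(t))=\Pi(x_2(t))=\xi(\tau(t))\qquad\text{for all }t\ge0 .$$

*Here $\xi'=F(\xi)$, $\xi(0)=0$, and $\tau$ is a smooth increasing bijection from $[0,\infty)$ onto the maximal forward interval of existence of $\xi$. If $F$ has rational coefficients, then $x^F$ is rational and, for fixed $d$ and $m$, computable in polynomial time.*

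Other initial points are reached by translating $F$. For example, one game contains every quadratic flow on $\mathbb R^3$, including the Lorenz system. There is no conflict with volume preservation, since these flows live on invariant tori of lower dimension. The proof is in Appendix A.

The remaining theorems concern one fixed lattice game $\Gamma^*$, a fixed set $S$ of four actions, and fixed rational numbers $\pi_-<\pi_+$. These are constructed in Appendix C.

**Theorem 4.2.** *Let (FTRL) in $\Gamma^*$ start from a given rational fully mixed strategy. It is undecidable which of the following holds, even under the promise that one does:*

1. *$x_{1,S}(t)\le\pi_-$ for all $t\ge0$;*
2. *$x_{1,S}(t)\ge\pi_+$ for all sufficiently large $t$.*

The input is a finite list of rational numbers, so the result does not come from information hidden in the digits of a real initial condition.

## 5 Covariance in Entropic FTRL

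### 5.1 Growth rates are undecidable

**Theorem 5.1.** *Let (FTRL) in $\Gamma^*$ start from a given rational fully mixed strategy. It is undecidable which of the following holds, even under the promise that one does:*

1. *$\operatorname{tr}\Sigma(t)=t^{O(1)}$ as $t\to\infty$;*
2. *$\operatorname{tr}\Sigma(t)=e^{\Omega(t)}$ as $t\to\infty$.*

Thus no algorithm can tell whether the trajectory through a given point has a positive Lyapunov exponent. The noise that defines $\Sigma$ acts independently on every coordinate of both players.

### 5.2 Small covariance does not imply predictability

We next consider noise of positive size and a finite horizon.

**Theorem 5.2.** *From a quantified Boolean formula $\psi$ one can compute, in polynomial time, a rational fully mixed strategy $x^0$, an integer $T$ and a rational $\sigma>0$ with the following property. Take*

- *any payoff matrix within distance $\sigma$ of that of $\Gamma^*$;*
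- *any of (FTRL), (MWU) and (AltMWU), with $0<\eta\le\sigma$ in the last two cases;*
- *any random initialization with $\mathbb E\,|y(0)-(\log x^0,\log x^0)|^2\le\sigma^2$.*

*Then $\operatorname{tr}\operatorname{Cov}(x_1(t),x_2(t))\le2^{-|\psi|}$ for all $t\le T$, and*

$$\mathbb E\,x_{1,S}(T)\ge\pi_+-2^{-|\psi|}\ \text{ if }\psi\text{ is true},\qquad \mathbb E\,x_{1,S}(T)\le\pi_-+2^{-|\psi|}\ \text{ if }\psi\text{ is false}.$$

*Hence approximating the expected strategy to a fixed additive accuracy is PSPACE-hard, with $T$ and $\sigma$ written in binary.*

In the proof, $\sigma$ is an inverse polynomial in $T$. The general Gronwall bound would require $\sigma=e^{-\Omega(T)}$, which cannot be written in polynomially many bits. Since the payoffs may be perturbed, the hardness does not depend on the symmetry or low rank of $\Gamma^*$. Theorems 4.2, 5.1 and 5.2 are proved in Appendix C, using the stability estimate of Appendix B.

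## 6 Conclusion

Convex energy, recurrence and convergent time averages are all compatible with universal computation. For entropic FTRL in zero-sum games, neither the future strategy nor the growth rate of its covariance admits a general method of prediction.

These are worst-case results in a large game. The trajectories in Theorems 4.1, 4.2 and 5.1 are symmetric and lie on sets of measure zero, and the noise allowed in Theorem 5.2 shrinks with the horizon. We do not settle prediction under a fixed noise level, or Turing completeness of constant-step MWU in zero-sum games.

## Appendix A. Proof of Theorem 4.1

### A.1 Phase differences of oscillators

On the plane $w=(p,q)$, let

$$h=\log\big[(e^p+2+e^{-p})(e^q+2+e^{-q})\big],\qquad u=2\tanh(p/2),\qquad v=2\tanh(q/2).$$

Then $\nabla h=(u,v)/2$. The level set $O=\{e^h=64/3\}$ is the closed curve

$$u^2+v^2=1+u^2v^2/4,\qquad |u|,|v|\le1 .$$

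On $O$, the functions $u$ and $v$ agree with Laurent polynomials of degree one:

$$u=\tfrac3{32}(e^p-e^{-p})(e^q+2+e^{-q}),\qquad v=\tfrac3{32}(e^q-e^{-q})(e^p+2+e^{-p}). \tag{1}$$

Parametrize $O$ by $dw/d\theta=2J\nabla h=(v,-u)$, with $w=(0,\log3)$ at $\theta=0$. This gives

$$u'=(1-u^2/4)v,\qquad v'=-(1-v^2/4)u .$$

So $u=\operatorname{sn}\theta$ and $v=\operatorname{cd}\theta$ are the Jacobi functions of modulus $1/2$. Their period is $4L$, where $L$ is the complete elliptic integral of the first kind, and $v>0$ on $(-L,L)$.

Let $k=d+1$, and take $k$ copies $w_0,\dots,w_d$ of the plane. The torus $\mathbb T=O^k$ has phases $\theta_0,\dots,\theta_d$. For $j\ge1$, put $\varphi_j=\theta_j-\theta_0$ and

$$\begin{aligned}
e_j&=u_0v_0u_jv_j/4, & \alpha_j&=(u_jv_0-v_ju_0)(1+e_j),\\
\beta_j&=(v_jv_0+u_ju_0)(1-e_j), & \gamma_j&=(1-e_j^2)^4-\alpha_j^2\beta_j^2/4 .
\end{aligned}$$

Through (1), we regard $e_j,\alpha_j,\beta_j,\gamma_j$ as Laurent polynomials on $\mathbb R^{2k}$. Their degrees are at most $2,3,3,16$ respectively. The classical addition law (Edwards, 2007) states that on $\mathbb T$

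$$\operatorname{sn}\varphi_j=\frac{\alpha_j}{1-e_j^2},\qquad \operatorname{cd}\varphi_j=\frac{\beta_j}{1-e_j^2}.$$

In particular $\gamma_j>0$ on $\mathbb T$. Define $\xi_j=\alpha_j/\beta_j=\operatorname{sn}\varphi_j/\operatorname{cd}\varphi_j$. This is an increasing diffeomorphism from $\varphi_j\in(-L,L)$ onto $\mathbb R$, with

$$\frac{d\xi_j}{d\varphi_j}=\frac{\gamma_j}{(1-e_j^2)^2\beta_j^2},\qquad 1\le(1+\xi_j^2)\operatorname{cd}^2\varphi_j\le\frac54 . \tag{2}$$

### A.2 The Hamiltonian

Set $n=2m+6$ and $D=d(6m+34)$. Fix a rational $c\in(-1,1)$. Any value works in this appendix, and Lemma B.2 will choose one. Let $G=e^h+c$, and let $g=64/3+c$ be its value on $O$.

Given $F$, let $B$ be the maximum of $1$ and the absolute values of its coefficients. Put $\varepsilon=\varepsilon_0/B^2$, where $\varepsilon_0>0$ is a small rational number independent of $F$. Define $W_0=0$ and

$$W_j=F_j\Big(\frac{\alpha_1}{\beta_1},\dots,\frac{\alpha_d}{\beta_d}\Big)\,(1-e_j^2)^2\beta_j^2\prod_{l=1}^d\beta_l^n\prod_{l\ne j}\gamma_l .$$

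Since $n\ge m$, this is a Laurent polynomial. Its degree is at most $3nd+14+16(d-1)=D-2$. Let

$$P_0=\prod_{j=0}^dG(w_j)^D,\qquad P=P_0+\varepsilon Dg^{kD-1}\sum_{j=1}^d\big(G(w_j)-g\big)W_j .$$

All nine coefficients of $G$ are positive, so $P_0$ has a positive coefficient at every $a\in\Lambda$. The perturbation has degree at most $D-1$ and coefficients $O(\varepsilon_0)$. For small $\varepsilon_0$, Proposition 3.1 therefore applies to $P$. Moreover, *if some entry of $a$ is $\pm D$, then $c_a$ does not depend on $F$.*

### A.3 The flow on the torus

On $\mathbb T$ we have $P=g^{kD}$ and

$$\nabla_{w_j}\log P=(D/g)(1+\varepsilon W_j)\nabla G(w_j).$$

Hence $\mathbb T$ is invariant, and

$$\dot\theta_j=\omega(1+\varepsilon W_j),\qquad \omega=32D/(3g).$$

Since $\beta_j$ divides $W_j$, the sets $\{\varphi_j=\pm L\}$ are invariant. So is the region where every $\varphi_j$ lies in $(-L,L)$. In that region, (2) gives

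$$\dot\theta_0=\omega,\qquad \dot\xi=\rho\,F(\xi),\qquad \rho=\varepsilon\,Y^n\Delta, \tag{3}$$

where

$$Y=\prod_l\operatorname{cd}\varphi_l,\qquad \Delta=\omega\prod_l(1-e_l^2)^n\gamma_l .$$

The function $\Delta$ is smooth and positive on all of $\mathbb T$.

Start every oscillator at $(0,\log3)$, so that $\xi=0$, and let $x^F$ be the corresponding strategy. Its entries are $c_a$ times an integer power of $3$, divided by $g^{kD}$. This gives the claims of rationality and computability.

Put $\tau(t)=\int_0^t\rho$. By (3), the trajectory is $\xi(\tau(t))$. Since $\rho$ is bounded below while $\xi$ stays in a compact set, $\tau$ exhausts the maximal forward interval.

Finally, let $a^*=(D,\dots,D)$, and let $\mathbf e$ be a coordinate vector. Then

$$x_{a^*}/x_{a^*-\mathbf e}=(c_{a^*}/c_{a^*-\mathbf e})\,e^{\mathbf e\cdot w},$$

and the prefactor does not depend on $F$. Substituting these ratios in $\xi_j=\alpha_j/\beta_j$ defines $\Pi$. ∎

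## Appendix B. Growth of Perturbations

In this appendix, $C$ denotes constants that depend only on $d$ and $m$. Let $\Psi(\tau,\tau')$ be the derivative of the flow of $F$ from time $\tau'$ to time $\tau$ along $\xi$.

**Proposition B.1.** *The constants $c$ and $\varepsilon_0$ can be chosen so that the following holds. Suppose $\int(1+|\xi(\tau)|)^{-2}d\tau\le2$ over the forward orbit. For $T\ge0$, let*

$$R=2+T+B+\sup|\xi(\tau)|+\sup\|\Psi(\tau,\tau')\|,$$

*with suprema over $\tau,\tau'\in[0,\tau(T)]$. Then the solution started from $x^F$ satisfies $\|\Phi(t,s)\|\le R^C$ for all $s,t\in[0,T]$.*

### B.1 Choice of the oscillator

**Lemma B.2.** *For some rational $c\in(-1,1)$, the periodic linear system along $O$*

$$\frac{d\zeta}{d\theta}=-\frac D\omega\,J\,\nabla^2\log G\;\zeta \tag{4}$$

*has a monodromy matrix with trace in $(-2,2)$.*

*Proof.* With $b=c/g$, the system is

$$\zeta'=-2J(\nabla^2h+b\,\nabla h\nabla h^\top)\zeta .$$

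First let $b=0$. Since $\nabla^2h$ is diagonal, $\operatorname{diag}(1,-1)$ conjugates this system to the variational equation of $w'=2J\nabla h$. On the level $e^h=16/(1-r^2)$, the period of that flow is four times the complete elliptic integral of modulus $r$. This has positive derivative in $r$.

The fundamental matrix $X(\theta)$ therefore has the periodic solution $f(\theta)=(v,u)$, and

$$X(4L)=I+\lambda\,f(0)f(0)^\top J\qquad\text{for some }\lambda\ne0 .$$

By variation of constants, the derivative of the trace in $b$ at $b=0$ is

$$\operatorname{tr}\Big(X(4L)\int_0^{4L}X^{-1}(-2J\nabla h\nabla h^\top)X\,d\theta\Big).$$

The integrand is traceless, and $JX^{-1}=X^\top J$. So this derivative equals

$$2\lambda\int_0^{4L}(\nabla h\cdot f)^2\,d\theta=2\lambda\int_0^{4L}u^2v^2\,d\theta\ne0 .$$

The trace is $2$ at $b=0$. It thus lies in $(-2,2)$ for all small $c$ of one sign. ∎

### B.2 Proof of Proposition B.1

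**Size of the perturbation.** A *diagonal circle* in $\mathbb T$ is a set on which $\varphi$ is constant. Each $W_j$ is $(\prod_l\beta_l)^{n-m}$ times a Laurent polynomial with coefficients $O(B)$. So, on the diagonal circle through the point at time $t$, the functions $\varepsilon W_j$ and their derivatives of order at most two in $\mathbb R^{2k}$ are bounded by

$$\mu(t)=C\varepsilon B\,Y^{n-m-2}.$$

By (2), $Y\le C/(1+|\xi|)$. Using $d\tau=\varepsilon Y^n\Delta\,dt$ and $n=2m+6$, we obtain

$$\mu\le C\varepsilon_0,\qquad \int_0^\infty\mu^2\,dt\le C\varepsilon B^2\int Y^2\,d\tau\le C . \tag{5}$$

**Step 1: splitting the variation.** Let $\Xi=\operatorname{diag}(x)-xx^\top$ and $H=M^\top\Xi M=\nabla^2\log P$. The variations $\delta_\pm=\delta y_1\pm\delta y_2$ satisfy $\dot\delta_\pm=\pm A\Xi\delta_\pm$. Thus $\delta_\pm(t)=\delta_\pm(s)+M\zeta(t)$, where

$$\dot\zeta=\pm J\big(H\zeta+M^\top\Xi\,\delta_\pm(s)\big),\qquad\zeta(s)=0 .$$

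By variation of constants, it suffices to bound the fundamental matrices $\Phi_\pm$ of $\dot\zeta=\pm JH\zeta$.

**Step 2: the symmetric part.** The matrix $\Phi_+$ is the linearized Hamiltonian flow. We first bound it on vectors tangent to $\mathbb T$. In the coordinates $(\theta_0,\xi)$, the variation $\delta\theta_0$ is constant. Differentiating (3) gives

$$\begin{aligned}
\delta\xi(t)&=\Psi\,\delta\xi(s)+F(\xi)\,\delta\tau,\\
\dot{\delta\tau}&=(\nabla_\xi\rho\cdot F)\,\delta\tau+\nabla_\xi\rho\cdot\Psi\,\delta\xi(s)+\partial_{\theta_0}\rho\;\delta\theta_0 ,
\end{aligned} \tag{6}$$

where $\Psi=\Psi(\tau(t),\tau(s))$ and $\delta\tau(s)=0$. All coefficients here are at most $R^C$, and so are the derivatives of the chart and its inverse. It remains to bound the time integral of $\nabla_\xi\rho\cdot F$.

Regard $\Delta$ as a function of $(\theta_0,\varphi)$, and let $\bar\Delta(\varphi)$ be its mean over $\theta_0$. By (3), $\dot\varphi=\Delta\,U(\varphi)$, where $U$ is independent of $\theta_0$. Both $U$ and $\nabla U$ are $O(\mu)$. Therefore

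$$\nabla_\xi\rho\cdot F=\frac d{dt}\log\big(Y^n\bar\Delta\big)+f,\qquad f=\nabla_\varphi\Delta\cdot U-\frac{\Delta}{\bar\Delta}\,\nabla\bar\Delta\cdot U .$$

The function $f$ has mean zero in $\theta_0$. So $f=\omega\,\partial_{\theta_0}\chi$ for a periodic $\chi$ with $|\chi|+|\nabla_\varphi\chi|=O(\mu)$. Along the orbit, $f=\dot\chi+O(\mu^2)$. By (5),

$$\exp\int_s^t\nabla_\xi\rho\cdot F\le C\,\big(Y(t)/Y(s)\big)^n\le R^C .$$

This holds for either order of $s$ and $t$. Hence the tangential part of $\Phi_+$ and its inverse are at most $R^C$.

Now use in each plane the unit tangent and unit normal of $O$. This frame is orthonormal and symplectic, and it moves at bounded speed. In it, the generator of $\Phi_+$ is a bounded Hamiltonian matrix that preserves the tangent directions. It is therefore block triangular, and the two diagonal blocks of $\Phi_+$ are inverse transposes of each other. Variation of constants bounds the remaining block, giving $\|\Phi_+\|\le R^C$.

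**Step 3: the antisymmetric part.** On $\mathbb T$, write

$$H=\bigoplus_jD\,\nabla^2\log G(w_j)+E,\qquad E=\nabla^2\log(P/P_0).$$

Since $G(w_j)-g$ vanishes on $\mathbb T$, the matrix $E$ involves only the $\varepsilon W_j$ and their first derivatives. So $E$ and its first derivatives along $\mathbb T$ are $O(\mu)$ on the current diagonal circle.

By Lemma B.2 and Floquet's theorem, a smooth $4L$-periodic substitution $\zeta=Z(\theta)\tilde\zeta$, with $Z\in SL_2(\mathbb R)$, transforms (4) into $\tilde\zeta'=\nu J\tilde\zeta$. Here $e^{4L\nu J}\ne\pm I$. Applying $Z(\theta_j)$ in plane $j$ turns $\dot\zeta=-JH\zeta$ into

$$\dot{\tilde\zeta}=(\omega\nu J+E_1)\tilde\zeta .$$

The Hamiltonian matrix $E_1$ is a function on $\mathbb T$ and obeys the same bounds as $E$. Its symmetric part $E_2$ anticommutes with $J$.

Let $\partial=\sum_j\partial_{\theta_j}$. Consider the equation

$$\omega(\partial V-2\nu JV)=-2E_2$$

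for a symmetric matrix $V$ that anticommutes with $J$. Multiplication by $J$ preserves this space of matrices, and $I-e^{8L\nu J}$ is invertible. So there is a unique periodic solution on each diagonal circle, given by integrating $E_2$ against a fixed bounded kernel. In particular, $V$ and its first derivatives are $O(\mu)$, and $\dot V=\omega\,\partial V+O(\mu^2)$.

Set $Q=|\tilde\zeta|^2+\tilde\zeta^\top V\tilde\zeta$. For small $\varepsilon_0$, this lies between $\frac12|\tilde\zeta|^2$ and $2|\tilde\zeta|^2$. Since $J^\top V+VJ=-2JV$,

$$\dot Q=\tilde\zeta^\top\big(2E_2+\omega\,\partial V-2\omega\nu JV\big)\tilde\zeta+O(\mu^2)|\tilde\zeta|^2=O(\mu^2)\,Q .$$

By (5), $\|\Phi_-\|\le C$. ∎

### B.3 Approximate solutions

**Lemma B.3.** *Let $y$ solve (FTRL), with $\|\Phi(t,s)\|\le R_1$ for $s,t\in[0,T]$. Let $\tilde y$ be a Lipschitz path that starts within $\delta$ of $y(0)$ and satisfies (FTRL) almost everywhere with error at most $\delta$. If $CR_1^2(1+T)^2\delta\le1$ for a sufficiently large $C$, then $|\tilde y-y|\le2R_1(1+T)\delta$ on $[0,T]$.*

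*Proof.* The vector field has bounded second derivatives. Variation of constants gives

$$|\tilde y-y|(t)\le R_1(1+T)\delta+C'R_1\int_0^t|\tilde y-y|^2 .$$

As long as the claimed bound holds, the last term is at most $\frac12R_1(1+T)\delta$. The bound therefore persists on all of $[0,T]$ by continuity. ∎

## Appendix C. Proofs of Theorems 4.2, 5.1 and 5.2

Fix a counter machine. Constants may now also depend on this machine, but not on its input $N$.

### C.1 A reversible walk

Call a function on $\mathbb Z^r$ *finitely determined* if its value is unchanged when every coordinate is clipped to some fixed bounded interval.

**Lemma C.1.** *There are a bijection $\mathcal F$ of a subset of $\mathbb Z^r$, a set of accepting points, and starting points $z_N$ of size $O(N+1)$, with the following properties.*

1. *The functions $f_+(z)=\mathcal F(z)-z$ and $f_-(z)=z-\mathcal F^{-1}(z)$, and the indicator $\operatorname{acc}(z)$ of the accepting points, are restrictions of finitely determined functions.*
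2. *If the machine does not accept $N$, the orbit of $z_N$ contains no accepting point.*
3. *If it accepts $N$ in $N'$ steps, the orbit reaches an accepting point within $(N+N'+2)^C$ iterations.*

*Proof.* We use the Euler-tour method of Lange et al. (2000). Add a counter that counts steps, and record the control state as an integer. Each of the finitely many rules then translates a configuration by a fixed vector.

Join each non-halting configuration to its successor. Every vertex has at most one outgoing edge, and the step counter increases along edges. So this graph is a forest.

Give each vertex a port $0$ for its outgoing edge, and a port $j\ge1$ for a possible incoming edge produced by rule $j$. Whether a port is used depends only on the control state and on the counters clipped at $2$.

The points $z$ are the pairs (configuration, port). The map $\mathcal F$ first crosses the edge at the current port, if there is one, and then advances the port number cyclically. It is an involution followed by a permutation, so it is a bijection. Call $z$ accepting if its configuration is accepting. Property 1 follows. Let $z_N$ be the initial configuration with port $0$.

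The orbit stays in the component of the initial configuration. That component contains an accepting configuration exactly when the machine accepts, which gives property 2.

If the machine accepts in $N'$ steps, every vertex of the component is within $N'$ steps of the accepting configuration. All its coordinates are then $O(N+N'+1)$, so the component is a tree with at most $(N+N'+2)^C$ vertices. The orbit walks around this tree and visits every port. This gives property 3. ∎

### C.2 A polynomial flow with polynomial distortion

Let $\operatorname{rd}$ clip each coordinate to an integer interval that contains all coordinates of the displacements $f_\pm$. Each of $f_\pm$, $\operatorname{acc}$ and $\operatorname{rd}$ is a polynomial with integer coefficients in finitely many step functions $\mathbf 1\{z_i>j+\frac12\}$, $j\in\mathbb Z$.

Our variables are a time $K$, a clock $(b_1,b_2)$, a position $z\in\mathbb R^r$, a register $\hat z\in\mathbb R^r$, and an output $o$. For each affine form $\ell$ whose sign must be tested, we add a variable $\kappa_\ell$ and define the *gate*

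$$[\ell]=\tfrac12(1+\lambda_\ell\kappa_\ell),\qquad\lambda_\ell=K^2\ell .$$

Replace every step function $\mathbf 1\{\ell>0\}$ in $f_\pm$, $\operatorname{acc}$ and $\operatorname{rd}$ by $[\ell]$. Put

$$g_1=2b_1b_2[b_1][b_2],\qquad g_2=-2b_1b_2[-b_1][b_2],\qquad g_3=2b_1b_2[-b_1][-b_2],$$

and consider the system

$$\begin{gathered}
K'=1,\qquad b_1'=-b_2,\qquad b_2'=b_1,\\
\hat z'=g_1f_+(z)-g_3f_-(z),\qquad z'=g_2\operatorname{rd}(\hat z),\qquad o'=g_1\operatorname{acc}(z),\\
\kappa_\ell'=-\lambda_\ell\lambda_\ell'\kappa_\ell^3 .
\end{gathered} \tag{7}$$

In the last line, $\lambda_\ell'$ is expanded using the earlier lines. The result is a fixed polynomial vector field with rational coefficients. Each $\iota_\ell=\kappa_\ell^{-2}-\lambda_\ell^2$ is a first integral.

Start from

$$K=K_0=C_0(N+1),\qquad(b_1,b_2)=(1,0),\qquad z=z_N,\qquad\hat z=0,\qquad o=0,$$

where $C_0$ is a large integer. Choose rational $\kappa_\ell>0$ with $\iota_\ell\in[1,2]$. This can be done in polynomial time with $O(\log K_0)$ bits.

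Let $\xi$ be the displacement from this initial point, ordered so that $\xi_1=o$. Let $F_N$ be the translated vector field. Its coefficients are at most $K_0^C$.

The *ideal solution* $(z^*,\hat z^*,o^*)$ is obtained by using exact step functions. Then $g_j^*=|\sin2\tau|$ in the $j$-th quarter of each period of length $2\pi$, and $g_j^*=0$ elsewhere. Each of these pulses has integral one. So one period acts as follows:

1. In the first quarter, $\hat z^*$ moves from $0$ to $f_+(z^*)$, and $o^*$ increases by $\operatorname{acc}(z^*)$.
2. In the second quarter, $z^*$ moves to $\mathcal F(z^*)$.
3. In the third quarter, $\hat z^*$ returns to $0$.

**Lemma C.2.** *For large $C_0$ and all $\tau,\tau'\ge0$,*

$$\tau\le|\xi(\tau)|\le C(1+\tau),\qquad |o-o^*|+|o'-(o^*)'|\le C/K_0,\qquad\|\Psi(\tau,\tau')\|\le(K_0+\tau+\tau')^C .$$

*Proof.* The first integrals give

$$[\ell]=\tfrac12\Big(1+\lambda_\ell\big/\sqrt{\iota_\ell+\lambda_\ell^2}\Big)\in[0,1].$$

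So $z,\hat z,o$ move at bounded speed, and $0<\kappa_\ell\le1$. Together with $K=K_0+\tau$, this proves the first claim.

For all $\ell$,

$$|\ell|\,\big|[\ell]-\mathbf 1\{\ell>0\}\big|\le CK^{-2},\qquad|\partial_\ell[\ell]|\le CK^2 .$$

When $|\ell|$ is bounded below by a positive constant, both the gate's error and its derivative are $O(K^{-4})$. In particular $g_j-g_j^*=O(K^{-2})$.

Suppose $z$ and $\hat z$ are within $1/8$ of their ideal values in the maximum norm. Whenever $g_j^*\ne0$, the ideal argument of the function multiplying $g_j$ is a lattice point. That function is then evaluated with error $O(K^{-4})$. Hence $(z,\hat z,o)'$ differs from its ideal value by $O(K^{-2})$, whose integral over all time is $O(1/K_0)$. For large $C_0$ the supposition therefore holds forever, and the second claim follows.

For the third claim, use the coordinates $(K,b,\iota)$ and $(z,\hat z,o)$. This change of coordinates and its inverse have derivatives at most $K^C$, since $|z|+|\hat z|\le CK$. The first group evolves autonomously by isometries. Its variation enters the equations of the second group with coefficients at most $K^C$.

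We claim that the Jacobian of the second group with respect to itself is $O(K^{-2})$. Each entry is a sum of terms of the form $g_j$ times a derivative of one of $f_\pm,\operatorname{acc},\operatorname{rd}$. There are two cases.

- If the argument is within $1/4$ of $\mathbb Z^r$, that derivative is $O(K^{-4})$.
- Otherwise the ideal argument is at least $1/8$ from $\mathbb Z^r$, so it is in the middle of a move. The clock is then in a quarter other than the $j$-th, with $|b_1|$ and $|b_2|$ bounded below. So $g_j=O(K^{-4})$, while the derivative is $O(K^2)$.

This proves the claim. The Jacobian is thus integrable in time, and its fundamental matrix is bounded in both directions. Variation of constants finishes the proof. ∎

### C.3 Running the machine in the game

Apply the construction above to the machines in (M1) and (M2). Choose $d$ at least as large as both dimensions, adding constant coordinates if needed. Choose $m$ strictly larger than both degrees. Let $\Gamma^*$ be the game of Theorem 4.1 for these $d$ and $m$.

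Let $S$ consist of the four actions $\pm D(\mathbf e_{p_0}-\mathbf e_{p_1})$ and $\pm D(\mathbf e_{q_0}-\mathbf e_{q_1})$. Their coefficients in $P$ do not depend on $F$, and they are equal by the symmetries of $G$. Since $P=g^{kD}$ on $\mathbb T$, there we have

$$x_{1,S}=\text{const}\cdot\big[\cosh D(p_0-p_1)+\cosh D(q_0-q_1)\big].$$

This function attains its minimum exactly where $\varphi_1=0$. By compactness, there are rationals $\pi_-<\pi_+$ and $\delta_1\in(0,\frac14)$ such that

$$|\xi_1|\le\delta_1\ \Rightarrow\ x_{1,S}\le\pi_-,\qquad\qquad\xi_1\ge\tfrac12\ \Rightarrow\ x_{1,S}\ge\pi_+ .$$

These constants do not depend on $C_0$. We may therefore take $C_0$ so large that the output error in Lemma C.2 is at most $\delta_1$.

**Proposition C.3.** *For either machine, (FTRL) in $\Gamma^*$ started from $x^{F_N}$ has the following properties.*

1. *If the machine does not accept $N$, then $x_{1,S}(t)\le\pi_-$ for all $t$.*
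2. *If it accepts $N$ in $N'$ steps, then $x_{1,S}(t)\ge\pi_+$ for all $t\ge(N+N'+2)^C$.*
3. *$\|\Phi(t,s)\|\le(N+T+2)^C$ for all $T\ge0$ and $s,t\in[0,T]$.*

*Proof.* By (2), (3) and Lemma C.2,

$$(K_0+\tau)^{-C}\le d\tau/dt\le C .$$

In case 1, $o^*$ is identically zero. In case 2, Lemma C.1 gives $o^*\ge1$ for all $\tau\ge(N+N'+2)^C$. This proves the first two properties.

Since $|\xi(\tau)|\ge\tau$, the hypothesis of Proposition B.1 holds. Lemma C.2 gives $R\le(N+T+2)^C$, which proves the third. ∎

**Proof of Theorem 4.2.** The strategy $x^{F_N}$ is rational and computable from $N$. Apply Proposition C.3 to the machine in (M1). ∎

**Proof of Theorem 5.1.** Use the machine in (M1), and start from $x^{\hat F_N}$, where $\hat F_N=(1-2\xi_1)F_N$. This field has degree at most $m$.

Suppose the machine does not accept. Then $1-2\xi_1\in[\frac12,\frac32]$ along the orbit. So $\hat F_N$ traces the orbit of $F_N$ at comparable speed, and the integral in Proposition B.1 is at most $2$.

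Apply (6) to this autonomous time change, with $\rho=1-2\xi_1$. Here $\nabla\rho\cdot F_N$ is the time derivative of $\log\rho$, so its integral is bounded. By Lemma C.2, the linearized flow of $\hat F_N$ is therefore polynomially bounded in both directions of time. Proposition B.1 gives $\operatorname{tr}\Sigma(t)\le(N+t+2)^C$.

Suppose instead that the machine accepts. Let $\tau^*$ be the first time at which the solution of (7) has $o=\frac12$. This happens during the first rise of $o^*$, where $o^*=\sin^2\tau$. For large $C_0$, Lemma C.2 gives $o'(\tau^*)>0$.

In the game, the trajectory follows the orbit of $F_N$ according to

$$\dot\tau=\rho\big(\theta_0(t),\xi(\tau)\big)\,\big(1-2o(\tau)\big).$$

The factor $\rho$ is bounded below on the compact arc $\tau\in[0,\tau^*]$, so $\tau(t)\to\tau^*$. As $t\to\infty$, the derivative of the right side in $\tau$ differs from $-2\rho\,o'(\tau^*)$ by a quantity tending to zero. It is therefore eventually below a negative constant.

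Hence the nonzero tangent variation $\delta\theta_0=0$, $\delta\xi=F_N\,\delta\tau$ decays exponentially. Since $\Phi_+(t,0)$ is symplectic,

$$\|\Phi_+(t,0)\|=\|\Phi_+(t,0)^{-1}\|=e^{\Omega(t)} .$$

Finally, $\Phi(t,0)$ maps $(M\zeta,M\zeta)$ to $(M\Phi_+\zeta,M\Phi_+\zeta)$, and $M$ is injective. Thus $\operatorname{tr}\Sigma(t)=e^{\Omega(t)}$. Deciding between the two cases would decide the set in (M1). ∎

**Proof of Theorem 5.2.** Use the machine in (M2). Let $N$ encode $\psi$, and let $N'=2^{\mathrm{poly}(|\psi|)}$ be an a priori bound on the running time. Set $x^0=x^{F_N}$ and $T=(N+N'+2)^C$, with $C$ a large integer.

Let $\bar x$ be the strategy pair of the unperturbed solution. By Proposition C.3, its value of $x_{1,S}(T)$ is at least $\pi_+$ if $\psi$ is true, and at most $\pi_-$ otherwise. Along this solution, $\|\Phi(t,s)\|\le T^C$ on $[0,T]$.

By Markov's inequality, the initial error is at most $\sqrt\sigma$ with probability at least $1-\sigma$. Interpolate the discrete iterates linearly. In each of the three dynamics, the resulting path satisfies the unperturbed equation (FTRL) with error $O(\sigma)$. This accounts for both the step size and the change of payoffs.

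Take $\sigma=T^{-C_1}$ with $C_1$ a large integer. Lemma B.3 applies with $\delta=C\sqrt\sigma$ on the event above. Strategies are bounded and Lipschitz in $y$, so for every $t\le T$,

$$\mathbb E\,\big|(x_1(t),x_2(t))-\bar x(t)\big|^2\le T^C\sigma .$$

The exponent $C$ here does not depend on $C_1$. We may assume $T\ge2^{|\psi|+1}$, so for large $C_1$ the right side is at most $4^{-|\psi|-1}$. This bounds the trace of the covariance. Since $|S|=4$, it also bounds the error in $\mathbb E\,x_{1,S}(T)$ by $2^{-|\psi|}$.

The numbers $x^0$, $T$ and $\sigma$ have polynomially many bits and are computable in polynomial time. For all sufficiently long formulas, an estimate of $\mathbb E\,x_{1,S}(T)$ within $(\pi_+-\pi_-)/3$ therefore decides $\psi$. ∎
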